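\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
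\DeclareMathOperator{\sgn}{sgn}

\title[Quantum expanders without reflexivity]{Asymptotic dimension and quantum expanders without reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ch\'avez-Dom\'inguez and Swift \cite{CS} showed that equi-coarse containment of reflexive quantum expanders of bounded degree forces infinite asymptotic dimension, and asked whether reflexivity is needed. We show that neither reflexivity nor expansion is needed, and that the degree on $M_n$ may be $n^{o(1)}$, which is optimal. For expanders of arbitrary degree, we prove that weak containment already rules out finite asymptotic dimension, and even property A. This is done by attaching a classical metric space, its shadow, to each quantum metric space with a uniformly bounded cover. Finally, we construct a quantum metric space that weakly contains $7$-regular quantum expanders although its shadow coarsely embeds into Hilbert space, which is impossible for classical spaces.
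\end{abstract}

\maketitle

\section{Introduction}

In \cite{CS} Ch\'avez-Dom\'inguez and Swift extend asymptotic dimension and coarse embeddings to the quantum metric spaces of Kuperberg and Weaver \cite{KW}. Their main result \cite[Theorem 5.13]{CS} says that $\asdim(\cM)=\infty$ whenever $\cM$ equi-coarsely contains a sequence of operator reflexive $d$-regular $\eps$-quantum expanders, and they ask whether reflexivity can be removed. Our aim is to answer this question, and then to find out how far the other hypotheses can be weakened and the conclusion strengthened. The model is the classical theory. There a space that contains expanders, even weakly in the sense of Gromov \cite{Gromov}, does not coarsely embed into Hilbert space. It therefore fails Yu's property A \cite{Yu}, and hence has infinite asymptotic dimension \cite{HR}.

The framework of \cite{CS} has since been extended to quantum coarse spaces by Braga, Eisner and Sherman \cite{BES}, who prove that asymptotic dimension is monotone under embeddings in that generality, and Hafid \cite{Hafid} has related the metrics of \cite{KW} to $C^*$-algebraic coarse geometry. We are not aware of an earlier answer to the question above. On the classical side, the closest results concern the asymptotic expanders of \cite{LNSZ}: their measured versions admit no weak embedding into Hilbert space when they have uniformly bounded geometry \cite[Proposition 7.1]{LSZ}. Our situation differs in two ways. The classical spaces that we encounter need not have bounded geometry, and the projections in a cover may be very far from commuting.

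In Section \ref{sec:def} we fix terminology. In Section \ref{sec:asdim} we show that a uniformly bounded cover of $\cM$ determines a classical metric space, the shadow, which is unique up to coarse equivalence and has the same asymptotic dimension as $\cM$. In Section \ref{sec:graphs} we prove that equi-coarse containment of \emph{any} quantum graphs of degrees $d_m$ on $M_{n_m}$, with $n_m\to\infty$, forces infinite asymptotic dimension as soon as $\liminf_m\log d_m/\log n_m=0$. This condition cannot be relaxed, even for expanders (Theorem \ref{thm:main}). Expansion becomes relevant in Section \ref{sec:A}, where the degrees are arbitrary and the containment is only weak. We characterize asymptotic expansion by the concentration of maps into spaces with property A (Theorem \ref{thm:conc}). It follows that a space weakly containing quantum or classical expanders fails property A and has infinite asymptotic dimension (Corollary \ref{cor:weak}). In Section \ref{sec:hilbert} we ask whether such a space can have a shadow that coarsely embeds into Hilbert space. It cannot if it has a uniformly bounded partition of unity (Proposition \ref{prop:poincare}), but in general it can (Theorem \ref{thm:example}).

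\section{Definitions}\label{sec:def}

The notions in this section are taken from \cite{KW,CS}. Classical metrics are allowed to take the value $\infty$, and $\inf\emptyset=\infty$. For vectors $u,v$ in a Hilbert space, $uv^*$ is the operator $w\mapsto\langle w,v\rangle u$. On a matrix algebra, $\tau$ is the normalized trace and $\|A\|_2=\tau(A^*A)^{1/2}$.

\begin{definition}
A \emph{quantum metric space} is a von Neumann algebra $\cM\subseteq\cB(\cH)$ together with self-adjoint weak*-closed subspaces $\cV_t\subseteq\cB(\cH)$, $t\ge0$, satisfying $\cV_0=\cM'$, $\cV_s\cV_t\subseteq\cV_{s+t}$ and $\cV_t=\bigcap_{s>t}\cV_s$. For projections $Q,Q'\in\cM\overline\otimes\cB(\ell_2)$, put
\[
\dist(Q,Q')=\inf\{t\mid Q(\cV_t\otimes I)Q'\ne\{0\}\}.
\]
This applies to projections in $\cM$ through the identification of $\cM$ with $\cM\otimes I$. The \emph{diameter} and the \emph{$r$-neighborhood} of a projection $P\in\cM$ are
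\begin{align*}
\diam(P)&=\sup\{\dist(Q,Q')\mid Q(P\cB(\cH)P\otimes I)Q'\neq\{0\}\},\\
(P)_r&=I-\bigvee\{Q\in\cM\mid\dist(P,Q)\ge r\},
\end{align*}
where in the first line $Q,Q'\in\cM\overline\otimes\cB(\ell_2)$, and $\diam(0)=0$.
\end{definition}

\begin{definition}
A family of projections in $\cM$ is a \emph{cover} if its join is $I$. It is \emph{uniformly bounded} (by $R<\infty$) if its members have diameter at most $R$, and \emph{$r$-disjoint} if distinct members have orthogonal $r$-neighborhoods. The \emph{asymptotic dimension} $\asdim(\cM)$ is the infimum of the integers $n\geq0$ such that, for each $r>0$, some uniformly bounded cover is a union of $n+1$ families that are $r$-disjoint.
\end{definition}

A \emph{quantum function} $\phi\colon\cM\to\cN$ is a unital normal $*$-homomorphism, and is thought of as a map from the space $\cN$ to the space $\cM$. It preserves joins of projections, and so takes covers to covers. Its moduli are
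\begin{align*}
\tilde\omega_\phi(t)&=\inf\{\dist(\phi(P),\phi(Q))\mid\dist(P,Q)\ge t\},\\
\tilde\rho_\phi(t)&=\sup\{\diam(\phi(P))\mid\diam(P)\le t\},
\end{align*}
with $P,Q$ projections in $\cM$.

\begin{definition}\label{def:equi}
The space $\cM$ \emph{equi-coarsely contains} a family $\{\cN_m\}$ if there are quantum functions $\phi_m\colon\cM\to\cN_m$ and real-valued functions $f,g$, with $\lim_{t\to\infty}f(t)=\infty$, such that $\tilde\omega_{\phi_m}\ge f$ and $\tilde\rho_{\phi_m}\le g$ for all $m$. A single quantum function admitting such bounds is a \emph{quantum coarse embedding}.
\end{definition}

\begin{definition}
Let $\Phi(A)=\sum_{i=1}^dK_iAK_i^*$ be a completely positive trace-preserving (CPTP) map on $M_n$. Its \emph{quantum graph}, said to have \emph{degree} $d$, is $M_n$ with the quantum metric $\cV_t=\cS^{\lfloor t\rfloor}$. Here $\cS=\spa\{K_i^*K_j\}$, powers denote spans of products, and $\cS^0=\mathbb CI$. For $0<\eps<1$, the map and its graph have an \emph{$\eps$-spectral gap} if
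\[
\|\Phi(A)-\tau(A)I\|_2\le(1-\eps)\|A-\tau(A)I\|_2\qquad(A\in M_n).
\]
If moreover each $\sqrt d\,K_i$ is unitary, we speak of a \emph{$d$-regular $\eps$-quantum expander}.
\end{definition}

We will use the following separation result of Weaver.

\begin{lemma}[{\cite[Lemma 2.8]{Weaver}}]\label{lem:weaver}
Let $\cV\subseteq\cB(\cH)$ be a weak*-closed $\cM'$-bimodule and let $A\in\cB(\cH)\setminus\cV$. Then there are projections $Q,Q'\in\cM\overline\otimes\cB(\ell_2)$ with $Q(A\otimes I)Q'\ne0$ and $Q(\cV\otimes I)Q'=\{0\}$.
\end{lemma}

\section{Asymptotic dimension}\label{sec:asdim}

While $\dist$ generalizes the smallest distance between the points of two sets, it is convenient to have an analog of the largest one. For projections $P,Q\in\cM$, let
\[
D(P,Q)=\inf\{t\geq 0\mid P\cB(\cH)Q\subseteq\cV_t\}.
\]
This is symmetric in $P$ and $Q$. Since the finite rank operators are weak*-dense,
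\begin{equation}\label{eq:rankone}
D(P,Q)\le t\iff uv^*\in\cV_t\text{ for all }u\in P\cH,\ v\in Q\cH.
\end{equation}
Part (a) below should be compared with \cite[Proposition 5.10]{CS}, which concerns connected quantum graphs. The diameter bound in (e) is proved in \cite[Lemma 4.9]{CS} for reflexive spaces.

\begin{lemma}\label{lem:D}
The following hold for projections in any quantum metric space and any $r>0$.
\begin{enumerate}[(a)]
\item $\diam(P)=D(P,P)$.
\item $D(\bigvee_iP_i,\bigvee_jQ_j)=\sup_{i,j}D(P_i,Q_j)$, and the same holds with $\dist$ and $\inf$ in place of $D$ and $\sup$.
\item $D(P,Q)\le D(P,P')+\dist(P',Q')+D(Q',Q)$.
\item If $P'P\ne0$ and $Q'Q\ne0$, then $\dist(P',Q')\le D(P,Q)$.
\item The range of $(P)_r$ is the closed span of $\bigcup_{s<r}\cV_sP\cH$. Moreover, $(P)_rQ=0$ if and only if $\dist(P,Q)\ge r$, and
\[\diam((P)_r)\le\diam(P)+2r.\]
\item $\dist(P,Q)\ge2r\implies(P)_r(Q)_r=0\implies\dist(P,Q)\ge r$.
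\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality $\diam(P)\le D(P,P)$ is immediate from the definitions. If $0\le t<D(P,P)$, some operator $PAP$ lies outside $\cV_t$. Lemma \ref{lem:weaver} gives $Q,Q'$ with $Q(PAP\otimes I)Q'\ne0$ and $\dist(Q,Q')\ge t$, so $\diam(P)\ge t$.

(b) For fixed $t$ and $A$, each of the conditions $uv^*\in\cV_t$ and $\langle Av,u\rangle=0$ passes to closed spans in $u$ and in $v$ separately.

(c) If $t>\dist(P',Q')$, there are $A\in\cV_t$, $u'\in P'\cH$ and $v'\in Q'\cH$ with $\langle Av',u'\rangle=1$. Then $uv^*=(uu'^*)A(v'v^*)$, and \eqref{eq:rankone} applies.

(d) Choose $u\in P\cH$ and $v\in Q\cH$ with $P'u\neq0$ and $Q'v\ne0$. Then $P'uv^*Q'\ne0$.

(e) The closed span is invariant under $\cM'$, so the projection $E$ onto it lies in $\cM$. We have $QE=0$ exactly when $Q\cV_sP=\{0\}$ for all $s<r$, that is, when $\dist(P,Q)\ge r$. Hence $E=(P)_r$. The bound follows from (a), \eqref{eq:rankone} and the identity $(Au)(Bv)^*=A(uv^*)B^*$.

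(f) This follows from (e), since $\cV_s\cV_{s'}\subseteq\cV_{s+s'}$ and $Q\le(Q)_r$.
\end{proof}

\begin{definition}
Let $\{P_x\}_{x\in X}$ be a cover of $\cM$ by nonzero projections, uniformly bounded by $R\ge1$. The associated \emph{shadow} of $\cM$ is the set $X$ with the metric
\[
d_X(x,y)=\max\{1,D(P_x,P_y)\}\qquad(x\ne y).
\]
For $S\subseteq X$ we write $P_S=\bigvee_{x\in S}P_x$, and for a projection $Q\in\cM$ we write $X_Q=\{x\in X\mid P_xQ\ne0\}$.
\end{definition}

Lemma \ref{lem:D} (c) gives the triangle inequality for $d_X$, and also
\begin{equation}\label{eq:dX}
d_X(x,y)\le\dist(P_x,P_y)+2R.
\end{equation}
Together with parts (a), (b) and (d) of the lemma, this yields
\begin{align}
\diam(P_S)&\le\max\{R,\diam(S)\},&d_X(S,T)&\le\dist(P_S,P_T)+2R,\label{eq:up}\\
\diam(X_Q)&\le\diam(Q)+2R,&\dist(Q,Q')&\le\max\{R,d_X(X_Q,X_{Q'})\}.\label{eq:down}
\end{align}
A space with no shadow has infinite asymptotic dimension by definition. In every other case the dimension can be computed classically.

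\begin{theorem}\label{thm:shadow}
Any two shadows of a quantum metric space $\cM$ are coarsely equivalent, and $\asdim(\cM)=\asdim(X)$ for every shadow $X$.
\end{theorem}

\begin{proof}
Take two covers uniformly bounded by $R$. The shadow of their disjoint union contains both shadows isometrically. A nonzero projection cannot be orthogonal to all the members of a cover, so by \eqref{eq:dX} each point of either shadow is within $2R$ of the other shadow. This proves the first claim.

Suppose that $X$ is covered by $n+1$ uniformly bounded families of sets, with distinct sets in a family at distance at least $2r+2R$. By \eqref{eq:up} and Lemma \ref{lem:D} (f), replacing each set $S$ by $P_S$ gives a cover of $\cM$ by $n+1$ uniformly bounded $r$-disjoint families. Conversely, given such a cover of $\cM$ with $r>R$, replace each member $Q$ by $X_Q$. These sets cover $X$. By \eqref{eq:down} and Lemma \ref{lem:D} (f), they are uniformly bounded, and those coming from distinct members of one family are at distance at least $r$.
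\end{proof}

\begin{remark}\label{rem:classical}
Let $Y$ be a metric space, let $\ell_\infty(Y)$ carry its canonical quantum metric, and let $\psi\colon\ell_\infty(Y)\to\cM$ be a quantum coarse embedding. The nonzero projections $P_y=\psi(1_{\{y\}})$ form a uniformly bounded cover with sum $I$, and
\[
\tilde\omega_\psi(d_Y(y,z))\le D(P_y,P_z)\le\diam(P_y\vee P_z)\le\tilde\rho_\psi(d_Y(y,z)).
\]
So the shadow of $\cM$ coarsely embeds into $Y$. Taking $\psi$ to be the identity shows that the shadow of $\ell_\infty(Y)$ is coarsely equivalent to $Y$.
\end{remark}

\begin{remark}
Theorem \ref{thm:shadow} also removes reflexivity from the union theorem \cite[Theorem 4.11]{CS}, as asked in \cite[Remark 4.12]{CS}. Let $Z_1,Z_2$ be central projections with $Z_1\vee Z_2=I$. The metric of the quotient $Z_i\cM$ is $Z_i\cV_tZ_i=\cV_t\cap\cB(Z_i\cH)$, so shadows of the two quotients together form a shadow of $\cM$. The classical union theorem \cite[Corollary 2.3.3]{BD} then gives $\asdim(\cM)\le\max_i\asdim(Z_i\cM)$.
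\end{remark}

\section{Asymptotic dimension and quantum graphs}\label{sec:graphs}

The question at the end of \cite{CS} concerns both the main theorem of that paper and the isoperimetric criterion \cite[Proposition 5.4]{CS} behind it. We begin with the criterion. With Lemma \ref{lem:D} (e) available, the argument of \cite{CS}, which goes back to \cite{DS}, needs no reflexivity.

\begin{proposition}
Let $\delta,\eps>0$, and suppose that $\cM$ equi-coarsely contains a family $\{M_{n_t}\}_{t>0}$ of quantum metric spaces. If $\rank((P)_\delta)\ge(1+\eps)\rank(P)$ for every projection $P\in M_{n_t}$ with $\diam(P)\le t$, then $\asdim(\cM)=\infty$.
\end{proposition}

\begin{proof}
Let $\phi_t,f,g$ be as in Definition \ref{def:equi}, and suppose that $\asdim(\cM)\le n$. Given $k\in\N$, choose $r$ with $f(r)\ge2k\delta$ and a cover by $n+1$ families that are $r$-disjoint and uniformly bounded by some $R$. Put $t=g(R)+2k\delta$. If $P$ belongs to the cover, Lemma \ref{lem:D} (e) allows us to apply the hypothesis $k$ times, so
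\[\rank\big((\phi_t(P))_{k\delta}\big)\ge(1+\eps)^k\rank(\phi_t(P)).\]
Within a family these neighborhoods are orthogonal, by Lemma \ref{lem:D} (f). Summing over the cover gives $(n+1)n_t\ge(1+\eps)^kn_t$, which is false for large $k$.
\end{proof}

For quantum graphs of small degree there is a much stronger obstruction. In \cite[Lemma 5.11]{CS} a dimension count bounds the rank of a single projection of small diameter. The point of the next lemma is that one can count for a whole cover at once.

\begin{lemma}\label{lem:count}
If a quantum metric space $M_n=\cB(\mathbb C^n)$ has a cover uniformly bounded by $t$, then $n\le\dim\cV_t$.
\end{lemma}

\begin{proof}
There is a basis $v_1,\dots,v_n$ of $\mathbb C^n$ each of whose vectors lies in the range of a member of the cover. The operators $v_iv_i^*$ are linearly independent, and they belong to $\cV_t$ by Lemma \ref{lem:D} (a).
\end{proof}

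\begin{theorem}\label{thm:main}
Let $(d_m)$ and $(n_m)$ be sequences of positive integers with $n_m\to\infty$.
\begin{enumerate}[(a)]
\item Suppose that $\liminf_m\log d_m/\log n_m=0$. If $\cM$ equi-coarsely contains a sequence of quantum graphs of degrees $d_m$ on $M_{n_m}$, then $\cM$ has no uniformly bounded cover. In particular, $\asdim(\cM)=\infty$.
\item Suppose that $\liminf_m\log d_m/\log n_m>0$. Then there are $d_m$-regular $\frac1{40}$-quantum expanders on $M_{n_m}$, for all large $m$, which are equi-coarsely contained in a space of asymptotic dimension zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A quantum graph of degree $d$ has $\dim\cV_t\le d^{2t}$. A cover of $\cM$ uniformly bounded by $R$ is taken by $\phi_m$ to a cover uniformly bounded by $g(R)$. Lemma \ref{lem:count} then gives $n_m\le d_m^{2g(R)}$ for all $m$, contrary to the assumption.

(b) Fix $k\in\N$ such that $d_m\ge n_m^{2/k}$ for all large $m$. Write $n=n_m$, $d=d_m$ and $b=\lceil n^{1/k}\rceil$. For large $m$ we have $d\ge8$ and $2kb\le d/2$.

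Hastings \cite{Hastings} proved that, for two independent Haar unitaries and their inverses, the norm of the associated map on the traceless matrices tends in probability to $\sqrt3/2$ as $n\to\infty$. So for large $m$ there are four unitaries defining a $\frac1{10}$-quantum expander on $M_n$. Let $T$ be the cyclic shift on $\mathbb C^n$, and let $Z$ be the diagonal matrix with entries $e^{2\pi il/n}$, $0\le l<n$. Form a list of $d$ unitaries by taking $\lfloor d/8\rfloor$ copies of each of the four, the matrices
\[T^{jb^l},\ Z^{jb^l}\qquad(0\le j<b,\ 0\le l<k),\]
and as many copies of $I$ as necessary.

The first group makes up at least a quarter of the list, so the resulting map has a $\frac1{40}$-spectral gap. Since $I$ is in the list, $\cV_1$ contains the whole list. By expansion in base $b$, the space $\cV_{2k}$ contains all products $T^jZ^l$, and these span $M_n$. So all these expanders have diameter at most $2k$. The unital maps $\mathbb C\to M_{n_m}$ therefore satisfy $\tilde\rho\le2k$, and $\tilde\omega(t)=\infty$ for $t>0$. Thus the one-point space $\mathbb C$ equi-coarsely contains the sequence.
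\end{proof}

Taking $d_m$ constant in (a) gives \cite[Theorem 5.13]{CS} with no assumption of reflexivity, spectral gap or unitarity.

\section{Property A and quantum expanders}\label{sec:A}

Theorem \ref{thm:main} (a) depends on the degrees being small and on the bound for $\tilde\rho_{\phi_m}$. In this section we drop both. We only ask, as in Gromov's weak embeddings, that bounded projections have small preimages. Let $(\cN_m,\tau_m)$ be a sequence of quantum metric spaces equipped with normal tracial states.

\begin{definition}\label{def:weak}
The space $\cM$ \emph{weakly contains} the sequence $(\cN_m,\tau_m)$ if there are quantum functions $\phi_m\colon\cM\to\cN_m$ and a function $f$ tending to infinity such that $\tilde\omega_{\phi_m}\ge f$ for all $m$, and
\[
\lim_{m\to\infty}\sup\{\tau_m(\phi_m(P))\mid\diam(P)\le t\}=0\qquad\text{for all }t\ge0.
\]
\end{definition}

In a quantum graph of degree $d$, a projection $Q$ of diameter at most $t$ has $\rank(Q)^2\le\dim\cV_t\le d^{2t}$. So when $d_m=n_m^{o(1)}$, equi-coarse containment implies weak containment. The next definition is modeled on the asymptotic expanders of \cite{LNSZ,LSZ}.

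\begin{definition}
The sequence $(\cN_m,\tau_m)$ is \emph{asymptotically expanding} if for each $\alpha>0$ there is $r<\infty$ such that $\dist(P,Q)\le r$ for all $m$ and all projections $P,Q\in\cN_m$ of trace at least $\alpha$.
\end{definition}

Classical expanders with their normalized counting measures have this property. To see that quantum expanders do, we use an analog of Tanner's inequality \cite{Tanner}. For the passage from a spectral gap to growth of rank, see also \cite{LZ} and \cite[Proposition 5.9]{CS}.

\begin{lemma}\label{lem:tanner}
In a quantum graph with an $\eps$-spectral gap, every projection $Q$ satisfies
\[
\tau((Q)_r)\ge\frac{\tau(Q)}{\tau(Q)+(1-\eps)^{4k}}\qquad(k\in\N,\ r>k).
\]
Consequently, any sequence of quantum graphs with an $\eps$-spectral gap is asymptotically expanding, whatever the degrees.
\end{lemma}

\begin{proof}
The gap implies $\Phi(I)=I$. So $\Phi$ and $\Phi^*$ fix $I$, preserve the traceless matrices, and have norm at most $1-\eps$ on them. Hence $A=(\Phi^*\Phi)^k(Q)$ satisfies $\tau(A)=\tau(Q)$ and $\|A\|_2^2\le\tau(Q)^2+(1-\eps)^{4k}\tau(Q)$. Also, $A$ is a sum of terms $WQW^*$ with $W\in\cV_k$, so $A=(Q)_rA$. The Cauchy--Schwarz inequality gives $\tau(Q)^2\le\tau((Q)_r)\|A\|_2^2$, which proves the estimate.

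If $\tau(P),\tau(Q)\ge\alpha$ and $(1-\eps)^{4k}<\alpha^2$, then $\tau((Q)_r)>1-\alpha$. Thus $(Q)_rP\ne0$, and $\dist(P,Q)<r$.
\end{proof}

\begin{definition}
A metric space $X$ has \emph{property A} if for all $r,\eta>0$ there are $s<\infty$ and probability vectors $\xi_x\in\ell_1(X)$, supported within distance $s$ of $x$, such that $\|\xi_x-\xi_y\|_1\le\eta$ whenever $d_X(x,y)\le r$. We say that a quantum metric space has \emph{property A} if it has a shadow with property A.
\end{definition}

The classical condition is the $\ell_1$ form of property A used in \cite{HR}. It is a coarse invariant and is implied by the original condition of \cite{Yu}. We do not assume bounded geometry.

The usual proof that finite asymptotic dimension implies property A works in this generality. Indeed, cover $X$ by $n+1$ uniformly bounded families of nonempty sets, those in one family being more than $2L$ apart. Choose a point $z_S$ in each set $S$, and normalize the vectors $\sum_S(1-d_X(x,S)/L)_+\delta_{z_S}$. The results satisfy $\|\xi_x-\xi_y\|_1\le4(n+1)d_X(x,y)/L$. By Theorem \ref{thm:shadow}, it follows that every quantum metric space of finite asymptotic dimension has property A.

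We transfer traces to the shadow by the greedy construction of Edmonds for submodular functions \cite{Edmonds}.

\begin{lemma}\label{lem:measure}
Let $X$ be a shadow of $\cM$ and let $\sigma$ be a normal tracial state on $\cM$. There is a countably supported probability measure $\mu$ on $X$ such that $\mu(S)\le\sigma(P_S)$ for every $S\subseteq X$.
\end{lemma}

\begin{proof}
Well-order $X$ and let $L_x=\bigvee_{y<x}P_y$. The projections $(L_x\vee P_x)-L_x$ are pairwise orthogonal, and by transfinite induction their sum is $I$. By normality, $\mu(x)=\sigma(L_x\vee P_x)-\sigma(L_x)$ defines a countably supported probability measure. Kaplansky's formula gives
\[
\sigma(L\vee P_x)-\sigma(L)=\sigma(P_x)-\sigma(L\wedge P_x),
\]
and the right side decreases as the projection $L$ increases. So if $S$ is finite with largest element $x$, then $\mu(x)\le\sigma(P_S)-\sigma(P_{S\setminus\{x\}})$. The claim follows by induction for finite $S$, and then for all $S$ by taking suprema.
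\end{proof}

In the next lemma, the lack of bounded geometry is handled by using property A at two scales. At the larger scale we use random hyperplane rounding, as in \cite{GW}.

\begin{lemma}\label{lem:conc}
Let $X$ be a metric space with property A, let $0<\beta\le1/2$, and let $r>0$. There is $t<\infty$ with the following property. If $\mu$ is a countably supported probability measure on $X$ such that any two sets of measure at least $\beta$ are at distance at most $r$, then some set of diameter at most $t$ has measure at least $1-12\beta$.
\end{lemma}

\begin{proof}
Apply property A with parameters $(r+1,\beta)$ to get $s$ and $(\xi_x)$, and then with parameters $(s,\beta^2)$ to get $s'$ and $(\zeta_x)$. For independent standard Gaussian variables $\gamma_z$, put
\[
w(x)=\sgn\sum_z\sqrt{\zeta_x(z)}\,\gamma_z,\qquad h(x)=\sum_y\xi_x(y)w(y).
\]
We need $h$ only on the support of $\mu$, so only countably many variables are involved. If $\theta$ is the angle between the unit vectors $\sqrt{\zeta_x}$ and $\sqrt{\zeta_y}$, then
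\[
\E|w(x)-w(y)|=\frac{2\theta}\pi\le\big\|\sqrt{\zeta_x}-\sqrt{\zeta_y}\big\|_{\ell_2}\le\|\zeta_x-\zeta_y\|_1^{1/2}.
\]
This expectation is therefore at most $\beta$ when $d_X(x,y)\le s$, and it equals $1$ when $d_X(x,y)>2s'$. In particular, $\E|h(x)-w(x)|\le\beta$.

Fix an outcome. We have $|h|\le1$, and $|h(x)-h(y)|\le\beta$ when $d_X(x,y)\le r+1$. Let $c$ be a median of $h$ with respect to $\mu$. The set $\{h>c+\beta\}$ is at distance at least $r+1$ from $\{h\le c\}$, so its measure is less than $\beta$. The same bound holds for $\{h<c-\beta\}$. Hence $\int|h-c|\,d\mu\le5\beta$, and $\iint|h(x)-h(y)|\,d\mu\,d\mu\le10\beta$. Taking expectations,
\[
(\mu\times\mu)\{d_X>2s'\}\le\iint\E|w(x)-w(y)|\,d\mu\,d\mu\le12\beta.
\]
So some ball of radius $2s'$ has measure at least $1-12\beta$, and $t=4s'$ works.
\end{proof}

\begin{theorem}\label{thm:conc}
The following are equivalent for a sequence $(\cN_m,\tau_m)$.
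\begin{enumerate}[(a)]
\item It is asymptotically expanding.
\item Let $\cM$ have property A, let $f$ tend to infinity, and let $0<\alpha<1$. Then there is $t<\infty$ such that, for every $m$ and every quantum function $\phi\colon\cM\to\cN_m$ with $\tilde\omega_\phi\ge f$, some projection $P\in\cM$ satisfies $\diam(P)\le t$ and $\tau_m(\phi(P))>1-\alpha$.
\item Statement (b) holds for $\cM=\ell_\infty(\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b): Let $X$ be a shadow with property A, coming from a cover uniformly bounded by $R$. Put $\beta=\alpha/13$, let $r_0$ be the constant that (a) provides for $\beta$, and choose $r_1$ with $f(r_1)>r_0$. Given $\phi$, apply Lemma \ref{lem:measure} to $\sigma=\tau_m\circ\phi$.

If $\mu(S),\mu(T)\ge\beta$, then $\dist(\phi(P_S),\phi(P_T))\le r_0$. Hence $\dist(P_S,P_T)<r_1$, and $d_X(S,T)\le r_1+2R$ by \eqref{eq:up}. Lemma \ref{lem:conc} now gives a set $S$, of diameter bounded independently of $m$ and $\phi$, with $\sigma(P_S)\ge\mu(S)>1-\alpha$. By \eqref{eq:up}, we may take $P=P_S$.

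(b)$\implies$(c): The space $\Z$ has property A.

(c)$\implies$(a): Given $0<\alpha<1$, let $t$ be provided by (c) for $f(s)=s-1$, and fix an integer $k>t$. Suppose that $Q,Q'\in\cN_m$ have trace at least $\alpha$ and that $\dist(Q,Q')\ge k$. Put
\[
E_{-1}=0,\qquad E_0=Q,\qquad E_j=(Q)_j\quad(1\le j\le k),\qquad E_{k+1}=I.
\]
Let $F_j=E_j-E_{j-1}$, and define $\phi(h)=\sum_{j=0}^{k+1}h(j)F_j$ for $h\in\ell_\infty(\Z)$. If $0\le s<j-i-1$, then $\cV_s$ maps the range of $E_i$ into that of $E_{j-1}$, by Lemma \ref{lem:D} (e). Thus $\dist(F_i,F_j)\ge|i-j|-1$, and $\tilde\omega_\phi\ge f$ by Lemma \ref{lem:D} (b).

A set $S\subseteq\Z$ of diameter at most $t$ omits $0$ or $k+1$. Since $F_0=Q$ and $F_{k+1}\ge Q'$, it follows that $\tau_m(\phi(1_S))\le1-\alpha$, contrary to the choice of $t$.
\end{proof}

\begin{corollary}\label{cor:weak}
If $\cM$ weakly contains an asymptotically expanding sequence, then $\cM$ fails property A and $\asdim(\cM)=\infty$. This applies to quantum graphs of arbitrary degrees with an $\eps$-spectral gap. In that case, if $f$ is as in Definition \ref{def:weak} and $f(r)>2k$ with $k\in\N$, then at least $(1-\eps)^{-4k}$ uniformly bounded $r$-disjoint families are needed to cover $\cM$.
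\end{corollary}

\begin{proof}
Only the last claim remains to be shown. Suppose that $l$ such families cover $\cM$. Let $\alpha_m$ be the supremum of $\tau(\phi_m(P))$ over their members, so that $\alpha_m\to0$. Within one family, the $f(r)/2$-neighborhoods of the projections $\phi_m(P)$ are orthogonal. By Lemma \ref{lem:tanner}, the numbers $\tau(\phi_m(P))$ for that family add up to at most $\alpha_m+(1-\eps)^{4k}$. Hence $1\le l(\alpha_m+(1-\eps)^{4k})$, and we let $m\to\infty$.
\end{proof}

\section{Coarse embeddings into Hilbert space}\label{sec:hilbert}

In view of the classical theory, one would like to strengthen Corollary \ref{cor:weak} to say that no shadow of $\cM$ coarsely embeds into Hilbert space. The familiar argument through a Poincar\'e inequality does this under an additional hypothesis. A \emph{uniformly bounded partition of unity} is a family of nonzero positive operators in $\cM$, with weak* sum $I$, whose support projections are uniformly bounded. Every classical space $\ell_\infty(Y)$ has one.

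\begin{proposition}\label{prop:poincare}
Let $\cM$ weakly contain a sequence of quantum graphs with an $\eps$-spectral gap. If $\cM$ has a uniformly bounded partition of unity, then its shadow does not coarsely embed into Hilbert space. In any case, there is no quantum coarse embedding $\ell_\infty(Y)\to\cM$ with $Y$ a subset of a Hilbert space.
\end{proposition}

\begin{proof}
The second claim follows from the first by Remark \ref{rem:classical}. For the first, let $\{E_x\}_{x\in X}$ be the partition, with supports $P_x$. Suppose that $\iota$ is a coarse embedding of the shadow $X$ into a real Hilbert space. Fix $m$, let $\Phi$ be the $m$th CPTP map, and put
\[
A_x=\phi_m(E_x),\qquad\mu(x)=\tau(A_x),\qquad p(x,y)=\tau(\Phi(A_x)\Phi(A_y)).
\]
Both $p(x,y)$ and $\tau(A_xA_y)$ are probability distributions on $X\times X$ with marginals $\mu$. If $p(x,y)>0$, then $A_xK_i^*K_jA_y\neq0$ for some $i,j$, so $\dist(\phi_m(P_x),\phi_m(P_y))\le1$. By the bound on $\tilde\omega_{\phi_m}$ and \eqref{eq:dX}, this implies $\|\iota(x)-\iota(y)\|\le C$ with $C$ independent of $m$.

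Let $h$ be a bounded real function with $\int h\,d\mu=0$. Then $A=\sum_xh(x)A_x$ is traceless, and $\|A\|_2^2\le\int h^2d\mu$ by the Cauchy--Schwarz inequality. So
\[\sum_{x,y}p(x,y)h(x)h(y)=\|\Phi(A)\|_2^2\le(1-\eps)\int h^2d\mu,\]
which is to say that
\[
\eps\iint|h(x)-h(y)|^2\,d\mu\,d\mu\le\sum_{x,y}p(x,y)|h(x)-h(y)|^2.
\]
By adding constants and truncating, this extends to all real $h$. Summing over the coordinates of $\iota$ gives $\iint\|\iota(x)-\iota(y)\|^2d\mu\,d\mu\le C^2/\eps$. Hence some set $S$, of diameter bounded independently of $m$, has $\mu(S)\ge1/2$. Since $\sum_{x\in S}E_x\le P_S$, we get $\tau(\phi_m(P_S))\ge1/2$. By \eqref{eq:up}, this contradicts weak containment.
\end{proof}

We will show that the partition of unity cannot be omitted. The shadow in our example is a union of rescaled Hamming cubes, similar to the spaces without property A of \cite{Nowak}.

Let $N$ be even and let $\Omega=\mathbb F_2^N$, with Hamming weight $|\cdot|$ and the uniform probability measure. The characters $\chi_x(\omega)=(-1)^{x\cdot\omega}$ form an orthonormal basis of $L_2(\Omega)$. Write $\hat h(x)=\langle h,\chi_x\rangle$ and $\lambda_ch=h(\cdot+c)$. The \emph{degree} of $h$ is the largest $|x|$ with $\hat h(x)\ne0$. It is subadditive under products and unchanged by translation and complex conjugation.

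Multiplication by $\chi_a$ moves Fourier supports by $a$. We first imitate it by a quotient of functions of small degree. The idea of matching parity on the middle layers of the cube comes from the theory of voting polynomials \cite{ABFR}.

\begin{lemma}\label{lem:parity}
For each $a\in\Omega$ there is a nowhere vanishing function $F_a$ of degree at most $3\sqrt N$ such that $b_a=\overline{F_a}/F_a$ satisfies $|\hat b_a(a)|\ge1/2$.
\end{lemma}

\begin{proof}
Let $s(\omega)$ be the number of coordinates at which both $a$ and $\omega$ equal $1$. It has degree at most $1$, mean $|a|/2$ and variance at most $N/4$, and $\chi_a=(-1)^s$. Let $J$ be the set of even integers within $2\sqrt N$ of $|a|/2$, so that $|J|\le3\sqrt N$. Put
\[
F_a=1+8i\prod_{j\in J}(s-j).
\]
Where $s\in J$, we have $b_a=1=\chi_a$. Where $s$ is odd, $|F_a|\ge8$, so $|b_a-\chi_a|=2/|F_a|\le1/4$. The remaining set has measure at most $1/16$ by Chebyshev's inequality. Hence $|\hat b_a(a)-1|\le\int|b_a-\chi_a|\le1/4+2/16<1/2$.
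\end{proof}

Next we build an expander on $\cH=\ell_2(\Omega)\otimes L_2(\Omega)$. The first factor is mixed by a version of the construction of Margulis (compare \cite{GE}), and it selects the operation applied to the second factor, as in the zig-zag product \cite{RVW}.

Put $q=2^{N/2}$ and fix any bijection between $\Omega$ and $(\Z/q\Z)^2$, so that the basis of $\ell_2(\Omega)$ may be indexed by either set. For $y\in(\Z/q\Z)^2$, $u\in\Z^2$ and $g\in SL_2(\Z)$, let
\[
\pi(g)e_y=e_{gy},\qquad T_ue_y=e_{y+u},\qquad Z_ue_y=e^{2\pi iu\cdot y/q}e_y.
\]
Let $g_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $g_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Define seven unitaries on $\cH$ by
\begin{gather*}
U_0=I,\qquad U_1=\pi(g_1)\otimes I,\qquad U_2=\pi(g_2)\otimes I,\\
U_3=T_{(1,0)}\otimes I,\qquad U_4=Z_{(1,0)}\otimes I,\\
U_5(e_a\otimes h)=e_a\otimes\lambda_ah,\qquad U_6(e_a\otimes h)=e_a\otimes b_ah\qquad(a\in\Omega).
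\end{gather*}

\begin{lemma}\label{lem:gap}
The map $\Phi_N(A)=\frac17\sum_{i=0}^6U_iAU_i^*$ has an $\eps_0$-spectral gap, with $\eps_0>0$ independent of $N$.
\end{lemma}

\begin{proof}
Let $A\in\cB(\cH)$ be traceless and put $\delta=\max_i\|[U_i,A]\|_2$. We show that $\|A\|_2=O(\delta)$, all implied constants being absolute.

The pair $(\Z^2\rtimes SL_2(\Z),\Z^2)$ has property (T) \cite[Theorem 4.2.2]{BHV}. As $\Z^2$ is normal, this means that in any unitary representation, a vector moved at most $\delta$ by each of the generators $g_1,g_2,(1,0)$ is within $O(\delta)$ of its projection onto the $\Z^2$-invariant vectors. Apply this to the conjugation actions on $\cB(\cH)$ of the two representations
\[
(u,g)\mapsto T_u\pi(g)\otimes I,\qquad(u,g)\mapsto Z_u\pi((g^{\mathsf T})^{-1})\otimes I,
\]
noting that $g_1^{\mathsf T}=g_2$. We find that $A$ is within $O(\delta)$ of both $E_T(A)$ and $E_Z(A)$, where $E_T$ and $E_Z$ average the conjugations by the $T_u\otimes I$ and the $Z_u\otimes I$, respectively. Since $E_T$ is a contraction, $A$ is within $O(\delta)$ of $E_TE_Z(A)$. This operator has the form $I\otimes B$, because $E_Z$ removes the off-diagonal blocks and $E_T$ then makes the diagonal blocks equal.

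Let $B_0=\E_a\lambda_aB\lambda_a$, where $a$ is uniform in $\Omega$. Then
\[
2\|B-B_0\|_2^2=\E_a\|[\lambda_a,B]\|_2^2=\|[U_5,I\otimes B]\|_2^2=O(\delta^2),
\]
so $A$ is within $O(\delta)$ of $I\otimes B_0$. Since $B_0$ commutes with translations, $B_0\chi_x=\beta(x)\chi_x$ for some function $\beta$. Keeping only the term $z=a$ below and using Lemma \ref{lem:parity}, we get
\begin{align*}
\|[U_6,I\otimes B_0]\|_2^2&=\E_{a,x}\sum_z|\hat b_a(z)|^2|\beta(x)-\beta(x+z)|^2\\
&\ge\tfrac14\E_{a,x}|\beta(x)-\beta(x+a)|^2=\tfrac12\|B_0-\tau(B_0)I\|_2^2.
\end{align*}
The left side is $O(\delta^2)$. Thus $A$ is within $O(\delta)$ of a scalar, and so $\|A\|_2=O(\delta)$. The lemma now follows from
\[
\|A\|_2^2-\|\Phi_N(A)\|_2^2=\frac1{49}\sum_{i<j}\|U_iAU_i^*-U_jAU_j^*\|_2^2\ge\frac{\delta^2}{49}.\qedhere
\]
\end{proof}

By clearing denominators, we find a nonorthogonal basis with respect to which these unitaries move points of the cube only a short distance.

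\begin{lemma}\label{lem:local}
For each $m\in\N$ there are projections $P_x\in\cB(\cH)$, $x\in\Omega$, of rank $2^N$, such that $\cH$ is the algebraic direct sum of their ranges and
\[
P_xWP_y=0\qquad\text{whenever }|x-y|>6m\,13^m\sqrt N
\]
and $W$ is a product of at most $m$ factors $U_i^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\mathscr W$ be the set of such products. It contains $I$ and has at most $13^m$ elements. We claim that for $W\in\mathscr W$ and $a\in\Omega$ there are $a',c\in\Omega$ and nowhere vanishing functions $G_{W,a},G'_{W,a}$ of degree at most $3m\sqrt N$ such that
\[
W(e_a\otimes h)=e_{a'}\otimes\lambda_c\big(h\,G'_{W,a}/G_{W,a}\big)\qquad(h\in L_2(\Omega)).
\]
This is seen by applying the factors one at a time. Each of $U_1^{\pm1},\dots,U_4^{\pm1}$ changes $a'$ or multiplies by a nonzero constant. The operator $U_5=U_5^{-1}$ replaces $c$ by $c+a'$. Finally, $U_6^{\pm1}$ multiplies the numerator and the denominator by $\lambda_c\overline{F_{a'}}$ and $\lambda_cF_{a'}$, in some order.

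Put $G_a=\prod_{W\in\mathscr W}G_{W,a}$ and $v_{a,x}=e_a\otimes G_a\chi_x$. As $G_a$ vanishes nowhere, these vectors form a basis of $\cH$. Let $P_x$ be the orthogonal projection onto $\spa\{v_{a,x}\mid a\in\Omega\}$. The function $G_aG'_{W,a}/G_{W,a}$ is a product of at most $13^m$ functions of degree at most $3m\sqrt N$. Therefore
\[
Wv_{a,y}\in\ell_2(\Omega)\otimes\spa\{\chi_z\mid|z-y|\le3m\,13^m\sqrt N\}\qquad(W\in\mathscr W).
\]
The same statement for $W=I$ applies to each $v_{a',x}$, and the two spans are orthogonal when $|x-y|>6m\,13^m\sqrt N$.
\end{proof}

\begin{theorem}\label{thm:example}
There are $\eps>0$ and a quantum metric space $\cM$ with the following properties.
\begin{enumerate}[(a)]
\item $\cM$ weakly contains a sequence of $7$-regular $\eps$-quantum expanders.
\item $\cM$ contains a sequence of $\eps$-quantum expanders, of varying degrees, both equi-coarsely and weakly.
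\item $\cM$ has a shadow that coarsely embeds into Hilbert space.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eps=7\eps_0/8$. For $m\ge1$, choose a multiple $N$ of $2m$ so large that $\Delta=N/m$ is at least $6m\,13^m\sqrt N$, and take $P_x$ from Lemma \ref{lem:local}. We work with this fixed $m$ first.

Let $\cK$ be the span of the $U_i^{\pm1}$ and of the spaces $P_x\cB(\cH)P_y$ with $|x-y|\le\Delta$. We claim that
\begin{equation}\label{eq:K}
P_x\cK^jP_y\ne\{0\}\implies|x-y|\le(2j+1)\Delta.
\end{equation}
This is trivial for $j\ge m$. For $j<m$, there is a nonzero product
\[P_xW_0A_1W_1\cdots A_lW_lP_y\]
in which $l\le j$, each $W_i$ is as in Lemma \ref{lem:local}, and $A_i\in P_{x_i}\cB(\cH)P_{y_i}$ with $|x_i-y_i|\le\Delta$. By that lemma, consecutive terms of $x,x_1,y_1,\dots,x_l,y_l,y$ are within $\Delta$ of each other. This proves \eqref{eq:K}.

For each pair with $|x-y|\le\Delta$, choose finitely many unit vectors $w$ in the range of $P_x\vee P_y$ such that the operators $ww^*$ span $(P_x\vee P_y)\cB(\cH)(P_x\vee P_y)$. Let $V_1,\dots,V_J$ be all the resulting reflections $I-2ww^*$, and put
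\[
\Psi(A)=\frac78\Phi_N(A)+\frac1{8J}\sum_{j=1}^JV_jAV_j.
\]
Repeating each $U_i$ exactly $J$ times exhibits $\Psi$ as an $8J$-regular $\eps$-quantum expander. Its unitaries include $I$, and together with their adjoints they span $\cK$. So the space $\cS$ defining its quantum graph satisfies $\cK\subseteq\cS\subseteq\cK^2$.

In this graph the cover $\{P_x\}$ is uniformly bounded by $1$. Let $X$ be its shadow, whose underlying set is $\Omega$. The triangle inequality gives $d_X(x,y)\le\lceil|x-y|/\Delta\rceil\le m$, and so $\cS^m=\cB(\cH)$ by Lemma \ref{lem:D} (b). If $d_X(x,y)=j$, then $P_x\cK^{2j}P_y\ne\{0\}$. Using \eqref{eq:K}, we obtain
\begin{equation}\label{eq:cube}
d_X(x,y)-1\le\frac{|x-y|}\Delta\le4d_X(x,y)+1.
\end{equation}

Suppose that $Q$ has diameter at most $t$ in the graph of $\Psi$, and that $m\ge4(4t+9)$. By \eqref{eq:down} and \eqref{eq:cube}, the Hamming diameter of $X_Q$ is at most $(4t+9)\Delta\le N/4$. So $|X_Q|/2^N\le4/N$ by Chebyshev's inequality. Now $Q$ is orthogonal to $P_{\Omega\setminus X_Q}$, which has trace $1-|X_Q|/2^N$ because the ranges of the $P_x$ are independent. Hence
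\begin{equation}\label{eq:small}
\tau(Q)\le4/N\le 2/m.
\end{equation}

We now attach the subscript $m$ to these objects and assemble them. Let $\cM=\prod_m\cB(\cH_m)$ act on $\bigoplus_m\cH_m$, where products consist of bounded sequences, and put
\[
\cV_t=\prod_m\cS_m^{\lfloor t\rfloor}+\cB\Big(\bigoplus_{m\le t}\cH_m\Big).
\]
The first summand is weak*-closed. The second is finite-dimensional and stable under multiplication by $\cM$ on either side, and it vanishes for $t<1$. It follows that $\{\cV_t\}$ is a quantum metric on $\cM$.

Since $\cS_m^m=\cB(\cH_m)$, the compression of $\cV_t$ to $\cH_m$ is $\cS_m^{\lfloor t\rfloor}$, which is contained in $\cV_t$. So the coordinate maps $\phi_m$ onto the graphs of the $\Psi_m$ satisfy $\tilde\omega_{\phi_m}(t)\ge t$ and $\tilde\rho_{\phi_m}(t)\le t$. With \eqref{eq:small}, this proves (b).

The space $\cS_m$ contains every $U_i^*U_j$. Replacing the graph of $\Psi_m$ by that of $\Phi_{N_m}$ can therefore only increase distances, and it does not change traces. So the same maps, together with Lemma \ref{lem:gap}, prove (a).

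Finally, all the projections $P_x$ together give a shadow $X=\bigsqcup_m\Omega_m$ of $\cM$. It satisfies \eqref{eq:cube} on each $\Omega_m$, and points of $\Omega_m$ and $\Omega_{m'}$ are at distance $\max\{m,m'\}$ for $m\ne m'$. Regarding $x\in\Omega_m$ as a real vector of zeros and ones, put
\[
\iota(x)=\big(\Delta_m^{-1/2}x,\sqrt m\,\big)\in\mathbb R^{N_m+1}\subseteq\bigoplus_l\mathbb R^{N_l+1}.
\]
For $x,y\in\Omega_m$ we have $\|\iota(x)-\iota(y)\|^2=|x-y|/\Delta_m$ and $m\le\|\iota(x)\|^2\le2m$. Thus
\[
d_X(x,y)-1\le\|\iota(x)-\iota(y)\|^2\le4d_X(x,y)+1
\]
for all $x,y\in X$, which proves (c).
\end{proof}

The space in Theorem \ref{thm:example} has a uniformly bounded cover, so the obstruction of Theorem \ref{thm:main} (a) is absent. It nevertheless fails property A and has infinite asymptotic dimension, by Corollary \ref{cor:weak}. Of the three classical consequences of weakly containing expanders recalled in the introduction, the two weaker ones thus hold for all quantum metric spaces, while the strongest fails for shadows. We have not addressed the other question raised at the end of \cite{CS}, on the existence of reflexive quantum expanders that do not come from classical ones. None of the results above depends on its answer.

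\end{document}
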